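\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}
\newcommand{\R}{\mathbb R}
\newcommand{\tm}{\tau_{\max}}
\newcommand{\fd}{f_{\rm dec}}
\newcommand{\fin}{f_{\rm inc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convergence and non-convergence of the FIRE algorithm\\ for energy minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fast inertial relaxation engine (FIRE) and its successor FIRE 2.0 are standard
minimizers in atomistic simulation. However, it has remained unknown whether they converge
in the form in which they are used, that is, without a line search. We prove that no bound
on the maximal time step $\tm$ in terms of the Lipschitz constant $L$ of the force can
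guarantee convergence: for every choice of the parameters and every $\varepsilon>0$, each
algorithm has a periodic orbit, starting from rest, on a $C^\infty$ strongly convex energy
with $L\tm^2\le\varepsilon$. On the other hand, both algorithms converge on strongly convex
energies if $L\tm^2<1/(2\sqrt\kappa)$, where $\kappa$ is the condition number, and a
polynomial dependence on $\kappa$ is unavoidable. We also introduce a FIRE algorithm with
relaxation (R-FIRE). It dissipates a modified energy and drives the force to zero for every
$\tm$ and every energy, convex or not, that is bounded below and has a Lipschitz gradient.
\end{abstract}

\section{Introduction}

Finding a local minimizer of a potential energy $E$ is a basic task in atomistic simulation.
Forces are expensive, so one prefers methods that need about one force evaluation per
iteration, together with a rule telling which step sizes are safe. Let $L$ be the Lipschitz
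constant of $\nabla E$. The main first-order approaches are the following.
(i) Gradient descent: it converges for every step below $2/L$, but it is slow on
ill-conditioned problems.
(ii) The heavy-ball method: on convex energies it converges under a step bound that depends
only on $L$ and on the momentum parameter \cite{GFJ}, but it may cycle for larger steps
\cite{LRP,GTD}.
(iii) Nesterov's method with adaptive restart \cite{OC}: it uses a step of order $1/L$ and
needs no estimate of the smallest curvature.
(iv) Frictionless dynamics with restarts \cite{TPL,SC}: a discrete version is shown to
converge in \cite{SC}, under a restart rule that secures the decrease of a gradient step at
every iteration.
(v) The fast inertial relaxation engine (FIRE) \cite{Bitzek} and FIRE 2.0 \cite{Guenole}:
they integrate Newton's equations with an adaptive time step, steer the velocity towards the
force, and stop the motion when it turns uphill.

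FIRE is simple and uses forces only. It is implemented in packages such as LAMMPS and ASE
\cite{Guenole,ASE}, and it is applied to metals, ceramics, polymers, granular media and
transition state searches (see the references in \cite{Guenole}). However, its convergence
has been supported only by experiments, and the practical advice for an unstable computation
is to lower the maximal time step $\tm$ \cite{Guenole}.

To see the difficulty, consider a long stretch without restart. The steering has then died
out, and the iteration is essentially
\[
 v_{k+1}=v_k+\tau F_k,\qquad x_{k+1}=x_k+\tau v_{k+1},\qquad F_k=-\nabla E(x_k).
\]
It continues as long as the power $P_k=F_k\cdot v_k$ is positive. We have
\begin{equation}\label{eq:kin}
 |v_{k+1}|^2=|v_k|^2+2\tau P_k+\tau^2|F_k|^2 .
\end{equation}
If $P_k$ is barely positive, the last term creates kinetic energy, although the potential
energy need hardly decrease. The final step before a restart overshoots, and it can raise $E$
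by up to $L\tau^2|v|^2/2$. The question is whether this gain can cancel the whole preceding
descent, even when $L\tau^2$ is small.

The closest earlier analysis is due to Wang, Jia and Wen \cite{WJW}. They prove global
convergence for a family of FIRE-type methods in which the time step rule is replaced by a
line search and additional restarts bound the length of each run. They also obtain an
$O(k^{-2})$ rate for a different steering schedule. These results do not apply to the
algorithms of \cite{Bitzek,Guenole}, for which we know of neither a convergence theorem nor a
counterexample.

Our aim is to answer this question for both algorithms, with the semi-implicit Euler
integrator recommended in \cite{Guenole}, and to remove the obstruction that we find:
\begin{itemize}
\item however small $L\tm^2$ is, FIRE and FIRE 2.0 can cycle forever on a smooth strongly
convex energy (Theorem~\ref{thm:cycle});
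\item they converge if $L\tm^2<1/(2\sqrt\omega)$, where $\omega$ measures the variation of the
Hessian; one can take $\omega=1$ for quadratic energies and $\omega=\kappa$, the condition
number, in general (Theorem~\ref{thm:suff});
\item after a scalar relaxation of the velocity, which costs one energy evaluation per
iteration, the force tends to zero for every $\tm$, also without convexity
(Theorem~\ref{thm:relax}).
\end{itemize}

Section~\ref{sec:review} recalls the two algorithms and records two elementary properties.
Section~\ref{sec:relax} presents the relaxed algorithm and proves its unconditional stability
and convergence. Section~\ref{sec:conv} treats the original algorithms and contains the
construction of the periodic orbits, which is our main result. Section~\ref{sec:disc}
discusses the scope of the results.

\section{A brief review of the FIRE and FIRE 2.0 algorithms}\label{sec:review}

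\subsection{The algorithms}
Let $E\in C^1(\R^d)$, and take unit masses. The parameters are $\tm>0$, $\fin>1$,
$\fd,f_\alpha\in(0,1)$, $\alpha_{\rm start}\in[0,1)$, an integer $n_{\rm del}\ge0$, and a
step-back fraction $\theta\in[0,1/2]$. The steering map is
\[
 \mathcal S_\alpha(v,F)=(1-\alpha)v+\alpha|v|F/|F| .
\]
We start from $x_0\in\R^d$, $v_0=0$ and $\tau_{-1}\in(0,\tm]$. Iteration $k\ge0$ reads as
follows.
\begin{enumerate}
\item Compute $P_k=-\nabla E(x_k)\cdot v_k$.
\item If $P_k>0$, set $n_k=n_{k-1}+1$. If $n_k>n_{\rm del}$, set
$\tau_k=\min\{\fin\tau_{k-1},\tm\}$ and $\alpha_k=f_\alpha\alpha_{k-1}$. Otherwise keep the
previous values of $\tau$ and $\alpha$.
\item If $P_k\le0$, \emph{restart}: replace $x_k$ by $x_k-\theta\tau_{k-1}v_k$, then $v_k$ by
$0$, and set $n_k=0$, $\tau_k=\fd\tau_{k-1}$, $\alpha_k=\alpha_{\rm start}$.
\item With $F_k=-\nabla E(x_k)$, set $x_{k+1}=x_k+\tau_kv_{k+1}$, where
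\begin{equation}\label{eq:update}
 v_{k+1}=\mathcal S_{\alpha_k}(v_k,F_k)+\tau_kF_k
 \qquad\text{or}\qquad
 v_{k+1}=\mathcal S_{\alpha_k}(v_k+\tau_kF_k,F_k).
\end{equation}
\end{enumerate}
The first formula with $\theta=0$ is FIRE. The second formula with $\theta=1/2$ is FIRE 2.0,
where we re-evaluate the force after the step back and omit the stopping rules, the initial
delay and the lower cutoff on the time step. All results below hold for either formula, and
it does not matter whether $\alpha$ is updated before or after the steering.

The iteration terminates if $F_k=0$, and we disregard this trivial case. From now on $x_k$ and
$v_k$ denote the values after a possible restart, so that $F_k\cdot v_k\ge0$. A \emph{run}
consists of a restart and the iterations preceding the next restart.

\subsection{Two elementary properties}
Let $Q_k=\tau_kF_k\cdot v_{k+1}$ be the work of the force in iteration $k$.

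\begin{lem}\label{lem:work}
We have $Q_k\ge\tau_k^2|F_k|^2$ and $|v_{k+1}|^2\le|v_k|^2+2Q_k$.
\end{lem}
\begin{proof}
Note that $|\mathcal S_\alpha(v,F)|\le|v|$ and $F\cdot\mathcal S_\alpha(v,F)\ge F\cdot v$.
Moreover, if $F\cdot v\ge0$, then $\tau F\cdot(v+\tau F)\ge\tau^2|F|^2$ and
$|v+\tau F|^2\le|v|^2+2\tau F\cdot(v+\tau F)$. Combining these facts in either order gives
the claim for both formulas in \eqref{eq:update}.
\end{proof}

\begin{lem}\label{lem:tau}
If $\nabla E$ is $L$-Lipschitz, then $\tau_k\ge\tau_*:=c_*\min\{\tau_{-1},L^{-1/2}\}$ for all
$k$, where $c_*>0$ depends only on $\fin$, $\fd$ and $n_{\rm del}$.
\end{lem}
\begin{proof}
Set $m=n_{\rm del}+\lceil\log(1/\fd)/\log\fin\rceil$ and $\tau_c=\fin^{-m}(8m^2L)^{-1/2}$.
Number the iterations of a run from $0$, and let $\tau^-$ be the time step just before it.
Suppose that $\tau^-\le\tau_c$, so that $\tau_k\le\bar\tau:=(8m^2L)^{-1/2}$ for $k\le m$.

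We show by induction that $|F_k-F_0|\le|F_0|/2$ and $P_k>0$ for $1\le k\le m$. The induction
hypothesis gives $|v_l|\le\frac32m\bar\tau|F_0|$ for $l\le k$. Hence
\[
 |\nabla E(x_k)-\nabla E(x_0)|\le\tfrac32Lm^2\bar\tau^2|F_0|\le\tfrac12|F_0| .
\]
So all these forces make an angle of at most $\pi/6$ with $F_0$. The same is true of $v_k$,
which is a nontrivial nonnegative combination of $F_0,\dots,F_{k-1}$. Thus $P_k>0$.

It follows that the run reaches iteration $m$, where $\tau_m\ge\tau^-$. Therefore the next
value of $\tau^-$ is at least $\tau^-$ if $\tau^-\le\tau_c$, and at least $\fd\tau_c$
otherwise. We conclude that $\tau_k\ge\fd\min\{\tau_{-1},\fd\tau_c\}$.
\end{proof}

\section{The FIRE algorithm with relaxation (R-FIRE)}\label{sec:relax}

In FIRE, nothing ties the kinetic energy to the potential energy that has actually been
released. We supply this link through the modified energy
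\[
 R_k=E(x_k)+\tfrac18|v_k|^2
\]
and a scalar factor that is taken as close to $1$ as a discrete dissipation inequality
allows. This is the relaxation technique used for scalar auxiliary variable schemes in
\cite{JZZ,ZS}. We take $\theta=0$ and proceed in two steps.

\medskip\noindent\textbf{Step 1:} Perform one iteration of Section~\ref{sec:review}, and call
the result $(\tilde x,\tilde v)$. Set $Q_k=\tau_kF_k\cdot\tilde v$ and $\tilde R=R_k-Q_k/4$.

\medskip\noindent\textbf{Step 2:} If $E(\tilde x)\le\tilde R$, \emph{accept} the step and set
\begin{equation}\label{eq:relax}
 x_{k+1}=\tilde x,\qquad v_{k+1}=\xi\tilde v,\qquad
 \xi=\min\Big\{1,\frac{\sqrt{8(\tilde R-E(\tilde x))}}{|\tilde v|}\Big\}.
\end{equation}
Otherwise \emph{reject} it and set $x_{k+1}=x_k$, $v_{k+1}=0$, which triggers a restart.

\begin{thm}\label{thm:relax}
Let $E$ be bounded below, let $\nabla E$ be $L$-Lipschitz, and let $\tm>0$ be arbitrary.
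Then R-FIRE satisfies $R_{k+1}\le R_k$, and
\begin{equation}\label{eq:sum}
 \sum_{k\ge0}|\nabla E(x_k)|^2\le\frac{4(r+1)}{\tau_*^2}\big(E(x_0)-\inf E\big),
 \qquad r=1+\frac{\log_+(2\tm\sqrt L)}{\log(1/\fd)} .
\end{equation}
In particular, $\nabla E(x_k)\to0$. If $E$ is quadratic and $L\tm^2\le1/4$, then R-FIRE
produces the same positions as the unrelaxed algorithm with $\theta=0$.
\end{thm}
\begin{proof}
Restarts and rejections do not increase $R_k$. For an accepted step, \eqref{eq:relax} and
Lemma~\ref{lem:work} give
\begin{equation}\label{eq:diss}
 R_{k+1}\le\tilde R\le R_k-\tfrac14\tau_k^2|F_k|^2 .
\end{equation}
If $L\tau_k^2\le1/4$, then Lemma~\ref{lem:work} also gives
\[
 E(\tilde x)\le E(x_k)-Q_k+\tfrac12L\tau_k^2|\tilde v|^2\le R_k-\tfrac34Q_k<\tilde R ,
\]
so the step is accepted with $\xi>0$. This has two consequences. First, the proof of
Lemma~\ref{lem:tau} applies to R-FIRE without change. Second, since each rejection is
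followed by a reduction of the time step, there are at most $r$ consecutive rejections. A
rejected iteration has the same position as the next accepted one. Summing \eqref{eq:diss}
therefore yields \eqref{eq:sum}.

Finally, let $E$ be quadratic and $L\tm^2\le1/4$, so that all steps are accepted. If
$\nabla E(\tilde x)\cdot\tilde v\ge0$, the velocity is discarded in the next iteration,
whatever $\xi$ is. Otherwise the trapezoidal rule, which is exact here, gives
$E(\tilde x)\le E(x_k)-Q_k/2$. Then $E(\tilde x)+|\tilde v|^2/8\le\tilde R$ by
Lemma~\ref{lem:work}, and $\xi=1$.
\end{proof}

\begin{remark}
By \eqref{eq:sum}, a point with $|\nabla E|\le\delta$ is reached in $O(\delta^{-2})$
iterations. This order in $\delta$ is optimal for first-order methods on this class of
energies \cite{CDHS}. The algorithm does not use $L$, and $E(x_k)$ is allowed to increase.
\end{remark}

\section{Convergence analysis of FIRE and FIRE 2.0}\label{sec:conv}

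\subsection{A sufficient condition}

\begin{thm}\label{thm:suff}
Let $E\in C^2(\R^d)$ satisfy $\nabla^2E\le LI$ and $A\le\nabla^2E\le\omega A$ for a constant
positive definite matrix $A$. If $L\tm^2<\rho:=1/(2\sqrt\omega)$, then for every $x_0$ the
algorithms of Section~\ref{sec:review} satisfy
\[
 \sum_{k\ge0}|\nabla E(x_k)|^2\le\frac{E(x_0)-\min E}{(\rho-L\tm^2)\,\tau_*^2},
\]
and $x_k$ converges to the minimizer.
\end{thm}
\begin{proof}
Suppose that $P_{k+1}>0$. Put $\Delta=x_{k+1}-x_k$, $a=\Delta\cdot A\Delta$ and
$g(t)=E(x_k+t\Delta)$. Then $g'(0)=-Q_k$, $g'(1)<0$ and $a\le g''\le\omega a$, so that
\[
 -g'(t)\ge\max\{a(1-t),\,Q_k-\omega at\}\quad\text{on }[0,1].
\]
If $Q_k\ge\omega a$, this gives $g(0)-g(1)\ge Q_k/2$. Otherwise $g(0)-g(1)$ is at least
$a/2$ and at least $Q_k^2/(2\omega a)$, hence at least their geometric mean. In both cases
\begin{equation}\label{eq:drop}
 E(x_k)-E(x_{k+1})\ge\rho Q_k .
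\end{equation}
Consider a run with iterations $0,\dots,m$, and let $W=Q_0+\dots+Q_m$. By
Lemma~\ref{lem:work}, its final velocity satisfies $|v_{m+1}|^2\le2W$. The next run starts at
$x'=x_m+(1-\theta)\tau_mv_{m+1}$, and
\[
 E(x')\le E(x_m)-(1-\theta)Q_m+L\tm^2W .
\]
Since $1-\theta\ge\rho$, adding \eqref{eq:drop} for $k<m$ gives
$E(x')\le E(x_0)-(\rho-L\tm^2)W$. For an infinite run, \eqref{eq:drop} holds at every
iteration. We sum over all runs and use $Q_k\ge\tau_*^2|F_k|^2$. The convergence of $x_k$
follows from strong convexity.
\end{proof}

\subsection{Periodic orbits for arbitrarily small time steps}

We shall use the following interpolation result.

\begin{lem}[\cite{THG}]\label{lem:interp}
Let $\ell>0$, and let finitely many triples $(X_i,g_i,\phi_i)\in\R^d\times\R^d\times\R$
satisfy
\[
 \phi_i\ge\phi_j+g_j\cdot(X_i-X_j)+\frac{|g_i-g_j|^2}{2\ell}\qquad\text{for all }i,j .
\]
Then there is a convex function $E_0$ on $\R^d$ with $\ell$-Lipschitz gradient such that
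$E_0(X_i)=\phi_i$ and $\nabla E_0(X_i)=g_i$ for all $i$.
\end{lem}

\begin{thm}\label{thm:cycle}
Fix $\fin,\fd,f_\alpha,\alpha_{\rm start},n_{\rm del},\theta$ and one of the formulas
\eqref{eq:update}. There are constants $C$ and $p$ with the following property. For all
$\varepsilon\in(0,1]$ and $\tm>0$, there exist $E\in C^\infty(\R^d)$ and $x_0\in\R^d$ with
\[
 0<\mu I\le\nabla^2E\le LI,\qquad L\tm^2\le\varepsilon,\qquad
 d\le C\varepsilon^{-p},\qquad L/\mu\le C\varepsilon^{-p},
\]
such that the algorithm started at $x_0$ with $v_0=0$ and $\tau_{-1}=\tm$ is periodic, and
$\nabla E(x_k)\ne0$ for all $k$.
\end{thm}

As in the work on heavy-ball cycles \cite{GTD}, we prescribe the orbit and recover the energy
by interpolation. Each run first descends a straight ramp until the steering has died out. It
then follows a helix on which the power is barely positive, so that \eqref{eq:kin} amplifies
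the speed at almost constant potential energy. Its last step lands at the top of the next
ramp. Steps 1--3 below concern one run, Step 4 joins many runs into a closed loop, and Step 5
produces the energy.

\begin{proof}
Replacing $E$ by $\tm^2E$, we may assume that $\tm=1$. Let $N$ be a large integer. Positive
constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on the parameters
of the algorithm. In a run preceded by the time step $1$, the values $\tau_k$ and $\alpha_k$
are known in advance. They satisfy $\tau_k\ge\fd$ for all $k$, and $\tau_k=1$,
$\alpha_k\le Cf_\alpha^N$ for $k\ge N-1$. We write $\hat t=\min\{|t|,1\}$ and
$\lambda=\fd^2/64$.

\medskip\noindent\textbf{Step 1: one run without steering.}
Let $\mathcal H$ be the space of complex functions of $\xi\in\R$ that are square integrable
for the standard Gaussian measure, regarded as a real Hilbert space. We use the helix
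$\gamma(s)=(e^{is\xi}-1)/(i\xi)$, a screw line in the sense of \cite{vNS}. Its derivatives of
each order are bounded, $\gamma'(s)$ and $\gamma''(s)$ are orthonormal, and
$\ip{\gamma'(s)}{\gamma'(s+t)}=e^{-t^2/2}$. Define $V$ and $\Phi$ by
\[
 V''(t)=e^{-t^2/2},\qquad V(0)=V'(0)=0,\qquad \Phi=1-V''.
\]
Then $\Phi(t)\asymp\hat t^2$, $|V'(t)|\le\min\{|t|,\sqrt{\pi/2}\}$, and
\begin{equation}\label{eq:helix}
\begin{gathered}
 |\gamma(s+t)-\gamma(s)|^2=2V(t),\\
 \ip{\gamma'(s)}{\gamma(s+t)-\gamma(s)}=V'(t),\qquad
 \ip{\gamma''(s)}{\gamma(s+t)-\gamma(s)}=\Phi(t).
\end{gathered}
\end{equation}

\emph{The helix part.} Set $h_*=N^{-22}$, $\eta=N^{-30}$, and
\[
 h_N=h_*,\qquad h_{k+1}=h_k+(\tfrac12+\eta)h_k^3,\qquad s_N=0,\qquad s_k-s_{k-1}=h_k\quad(k\ge N).
\]
Let $K$ be the first index with $h_K\ge N^{-20}$, and put $H=h_K$, $S=s_K$. Then
$K\le CN^{46}$. Since $h_{k+1}-h_k\le H^2h_k$, we also have $S\ge10$ for large $N$. Define
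\[
 y_k=\gamma(s_k)\ \ (N-1\le k\le K),\qquad v_k=y_k-y_{k-1}\ \ (N\le k\le K),\qquad
 G_k=v_{k+1}-v_k\ \ (N\le k<K).
\]
We call $N,\dots,K-1$ the \emph{helix indices}, and assign to them the energy levels
$\phi_N=0$ and $\phi_k=\phi_{k-1}-2\eta h_k^4$. The total loss is
$D:=-\phi_{K-1}\le2\eta H\sum_{k=N}^{K-1}h_k^3\le4\eta H^2$.

\emph{The ramp.} Let $e=v_N/|v_N|$. For the \emph{ramp indices} $0\le k<N$, set
\[
 w_k=(2-k/N)w,\qquad G_k=w_ke,\qquad \nu_{k+1}=\nu_k+\tau_kw_k,\qquad
 z_{k+1}=z_k+\tau_k\nu_{k+1},
\]
where $\nu_0=z_0=0$ and $w$ is determined by $\nu_N=|v_N|\in[0.9h_*,h_*]$. Put $v_k=\nu_ke$
and $y_k=y_N-(z_N-z_k)e$, which agrees with the previous definition of $y_{N-1}$. Let $-U'$ be
the piecewise linear interpolant of the values $w_k$ at the nodes $z_k$, $0\le k<N$. Since
$z_{k+1}-z_k\ge\fd^2w$, we have $0<U''\le1/(\fd^2N)$ almost everywhere. The levels on the ramp
are
\[
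 \phi_k=\tfrac12wh_*+U(z_k)-U(z_{N-1})\in\big[\tfrac12wh_*,\,Cwz_N\big].
\]

By construction,
\begin{equation}\label{eq:free}
 v_{k+1}=v_k+\tau_kG_k,\qquad y_{k+1}=y_k+\tau_kv_{k+1}\qquad(0\le k<K).
\end{equation}
After the step back, the run ends at $y_+=\theta y_{K-1}+(1-\theta)y_K$. The relevant sizes
are
\begin{equation}\label{eq:sizes}
 H\asymp N^{-20},\qquad z_N\asymp N^{-21},\qquad h_*=N^{-22},\qquad w\asymp N^{-23},\qquad
 D\le CN^{-70}.
\end{equation}
For a helix index, $G_j=h_j^2\gamma''(s_j)+O(h_j^3)$. Hence $|G_k|\le2w$ for all $k$. As
$Nw\le h_*/\fd$, it follows that
\begin{equation}\label{eq:cost}
 2\lambda N(|G_i|^2+|G_j|^2)\le
 \begin{cases} wh_*/4&\text{for all }i,j,\\ CN^{-79}&\text{for helix indices }i,j.\end{cases}
\end{equation}

\medskip\noindent\textbf{Step 2: inequalities within a run.} We claim that
\begin{equation}\label{eq:within}
 \phi_i-\phi_j+\ip{G_j}{y_i-y_j}\ge\lambda N|G_i-G_j|^2+N^{-120}\qquad(0\le i,j<K,\ i\ne j),
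\end{equation}
and that
\begin{equation}\label{eq:power}
 \ip{G_k}{v_k}\ge N^{-120}\qquad(0<k<K).
\end{equation}
Let $j$ be a helix index, $h=h_j$ and $h'=h_{j+1}$. By polarization in \eqref{eq:helix},
\[
 T_j(t):=\ip{G_j}{\gamma(s_j+t)-\gamma(s_j)}=V(h)+V(h')+2V(t)-V(t-h')-V(t+h).
\]
We expand in $h$ and $h'$, using that $V$ is even and that its derivatives of positive order
are bounded. The third-order terms are $O(h^5\hat t)$, the fourth-order terms are
$O(h^4\hat t^2)$, and the remainder is $O(h^6)$. Therefore
\begin{equation}\label{eq:T}
 T_j(t)=(\tfrac12+\eta)h^3V'(t)+h^2\Phi(t)+O(h^4\hat t^2)\qquad(|t|\ge h).
\end{equation}
In particular,
\begin{equation}\label{eq:T2}
\begin{gathered}
 T_j(-h)=-\eta h^4+O(h^6),\qquad T_j(t)\ge\tfrac12h^2\Phi(t)\quad(t\ge h),\\
 T_j(t)\ge ch^2\hat t^2\quad(t\le-\tfrac32h).
\end{gathered}
\end{equation}
For the last bound with $|t|\le1/2$, use $\Phi(t)\ge0.45t^2$ and
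$(\frac12+\eta)h|V'(t)|\le0.34t^2$. For $|t|\ge1/2$ it is immediate.

Now \eqref{eq:power} follows. On the helix, $\ip{G_j}{v_j}=-T_j(-h)\ge\eta h_*^4/2=N^{-118}/2$.
On the ramp, $\ip{G_k}{v_k}=w_k\nu_k\ge cw^2$. For \eqref{eq:within} there are four cases.

\emph{(a) $i$ and $j$ are helix indices.} Put $t=s_i-s_j$. Since $|G_{k+1}-G_k|\le Ch_k^3$
and $|G_k|\le CH^2$, we have $|G_i-G_j|\le CH^2\hat t$. Thus
$\lambda N|G_i-G_j|^2\le CN^{-79}\hat t^2$.
If $i=j-1$, then $\hat t=h$, and the left side of \eqref{eq:within} equals
$\eta h^4+O(h^6)$. This suffices, because $\eta h^2\ge N^{-74}$.
Otherwise $t\ge h$ or $t\le-3h/2$, so $T_j(t)\ge cN^{-44}\hat t^2$. Moreover,
\[
 \phi_j-\phi_i\le\min\{D,\,2\eta H^3|t|\}\le CN^{-68}\hat t^2,
\]
because $\hat t\ge N^{-22}$. This again gives \eqref{eq:within}.

\emph{(b) $i$ and $j$ are ramp indices.} By the bounds on $U''$, the left side of
\eqref{eq:within} is at least $\frac12\fd^2N(w_i-w_j)^2$. Since $|w_i-w_j|\ge w/N$, the claim
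follows.

\emph{(c) $j$ is a ramp index and $i$ is a helix index.} For $t\ge0$, the convexity of $V$
gives
\begin{equation}\label{eq:e}
 \ip{e}{\gamma(t)-\gamma(0)}=\frac{V(t+h_*)-V(t)-V(h_*)}{|v_N|}\ge0 .
\end{equation}
Hence $\ip{G_j}{y_i-y_j}\ge w_j(z_N-z_j)$, while
$\phi_j\le\frac12wh_*+w_j(z_{N-1}-z_j)$. The left side of \eqref{eq:within} is therefore at
least $0.4wh_*-D$, and we conclude by \eqref{eq:sizes} and \eqref{eq:cost}.

\emph{(d) $j$ is a helix index and $i$ is a ramp index.} By \eqref{eq:T2},
\[
 \ip{G_j}{y_i-y_j}=T_j(-s_j)-(z_N-z_i)\ip{G_j}{e}\ge-CH^4-CH^2z_N\ge-CN^{-61}.
\]
Since $\phi_i-\phi_j\ge wh_*/2\asymp N^{-45}$, we conclude by \eqref{eq:cost}.

\medskip\noindent\textbf{Step 3: inequalities between different runs.}
The end of one run will be coupled to the beginning of the next through the functionals
\[
 a(y)=\ip{y}{\gamma''(0)+\gamma'(0)},\qquad b(y)=\ip{y}{\gamma''(S)-\gamma'(S)},
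\]
both of norm $\sqrt2$. Let $\psi=V'+\Phi$. By \eqref{eq:helix},
\[
 a(\gamma(t)-\gamma(0))=\psi(t)=b(\gamma(S-t)-\gamma(S)).
\]
On $[0,\infty)$, the function $\psi$ increases from $0$ to $1+\sqrt{\pi/2}$, and
$\psi(t)\ge c\hat t$. Also $a(e)=1+O(h_*)$. Set
\[
 a_i=a(y_i-y_0),\qquad a_+=a(y_+-y_0),\qquad b_i=b(y_i-y_+)\qquad(0\le i<K).
\]
For a helix index, $a_i=z_Na(e)+\psi(s_i)$ and $b_i=\psi(S-s_i)-\theta\psi(H)$. For a ramp
index, $a_i=z_ia(e)$ and $b_i=b_N+O(z_N)$. Hence all these numbers lie in $[0,3]$, and
\begin{equation}\label{eq:ab}
 a_+\ge1,\qquad a_i\ge cz_N\ \text{ for helix indices},\qquad b_i\ge cH\ \text{ for all }i .
\end{equation}
With $\beta=1/200$, define
\[
 J_j^+(\zeta)=\ip{G_j}{y_+-y_j}+\beta\,b(G_j)\zeta,\qquad
 J_j^-(\zeta)=\ip{G_j}{y_0-y_j}+\beta\,a(G_j)\zeta .
\]
We claim that, for all $0\le i,j<K$ and each
$J\in\{J_j^+(a_i),J_j^+(a_+),J_j^-(b_i),J_j^-(b_0)\}$,
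\begin{equation}\label{eq:between}
 \phi_i-\phi_j+J\ge2\lambda N(|G_i|^2+|G_j|^2)+N^{-120}.
\end{equation}

Suppose first that $j$ is a helix index, and let $h=h_j$. We have
$\psi''(t)=(1-t-t^2)e^{-t^2/2}$. Thus $\psi''\ge1/5$ on $[0,1/2]$, while $|\psi''|\le1$ and
$\Phi\ge0.11$ on $[1/2,\infty)$. It follows that
\begin{equation}\label{eq:key}
 \tfrac14\Phi(t)+\beta\psi''(t)\zeta\ge c(\hat t^2+\zeta)\qquad(t\ge0,\ 0\le\zeta\le3).
\end{equation}
Let $t=S-s_j$. Then $b(G_j)=h^2\psi''(t)+O(h^3)$. Since $t-H$ is either $0$ or at least $h$,
\eqref{eq:T2} gives
\[
 \ip{G_j}{y_+-y_j}=\theta T_j(t-H)+(1-\theta)T_j(t)\ge\tfrac14h^2\Phi(t).
\]
By \eqref{eq:key}, $J_j^+(\zeta)\ge ch^2\zeta$ for $0\le\zeta\le3$.

Next let $t=s_j$. Then $a(G_j)=h^2\psi''(t)+O(h^3)$, and \eqref{eq:T} gives
\[
 \ip{G_j}{y_0-y_j}=T_j(-t)-z_N\ip{G_j}{e}\ge h^2\big(\tfrac12\Phi(t)-Ch\hat t-Cz_N\big).
\]
We use \eqref{eq:key}, and absorb $Ch\hat t$ by Young's inequality at the cost of a term
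$Ch^2$. Both $h^2$ and $z_N$ are $o(H)$. Hence $J_j^-(\zeta)\ge ch^2\zeta$ when $\zeta$ is any
of the numbers $b_i$.

Thus $J\ge0$ in all cases, and \eqref{eq:ab} gives $J\ge ch_*^2z_N\asymp N^{-65}$ when $i$ is
a helix index. For such $i$, \eqref{eq:between} follows from $\phi_i-\phi_j\ge-D$,
\eqref{eq:sizes} and \eqref{eq:cost}. For a ramp index $i$, it follows from
$\phi_i-\phi_j\ge wh_*/2$ and \eqref{eq:cost}.

Suppose now that $j$ is a ramp index. The quotient in \eqref{eq:e} is at least $1$ for
$t\ge9$, so $\ip{e}{y_+-y_j}\ge1$. As $|\beta b(e)\zeta|\le1/2$, we get $J_j^+(\zeta)\ge w/2$.
Furthermore, by \eqref{eq:ab},
\[
 J_j^-(b_i)=w_j\big(\beta a(e)b_i-z_j\big)\ge cwH .
\]
The other terms in \eqref{eq:between} are $O(wz_N)=o(wH)$. This proves the claim.

\medskip\noindent\textbf{Step 4: closing the orbit.}
Let $M\ge4$. On $\mathcal H^M$, with components indexed modulo $M$, define
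\[
 \ip{Y}{Z}_*=\sum_l\ip{Y^l}{Z^l}+\beta\sum_l\big(b(Y^l)a(Z^{l+1})+a(Y^{l+1})b(Z^l)\big).
\]
On the diagonal, the second term is at most $4\beta$ times the first in absolute value. So
this is an inner product, and it is invariant under cyclic shifts. Write $y^{[l]}$ for the
vector with $y$ in component $l$ and zeros elsewhere. The map $y\mapsto y^{[l]}$ is an
isometry. Put $u=y_+-y_0$ and $\Omega=\sum_lu^{[l]}$, and let $\Pi$ be the orthogonal
projection onto $\Omega^\perp$. Define
\[
 X_{l,k}=\Pi\big(u^{[0]}+\dots+u^{[l-1]}+(y_k-y_0)^{[l]}\big),\qquad
 v_{l,k}=\Pi v_k^{[l]},\qquad G_{l,k}=\Pi G_k^{[l]} .
\]
By linearity, \eqref{eq:free} holds for each $l$, and
\begin{equation}\label{eq:close}
 X_{l,K}-\theta v_{l,K}=X_{l+1,0},\qquad X_{M,0}=X_{0,0}.
\end{equation}

Let $\Lambda$ be a fixed power of $N$ that bounds all $|y_i-y_j|$, $|v_k|$ and $|G_k|$. Since
$|u|\ge1$, we have $|\Omega|_*^2\ge M/2$. If $|y|\le\Lambda$, then
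$|\ip{y^{[l]}}{\Omega}_*|\le C\Lambda^2$. Hence $\Pi$ changes the inner product of two such
vectors by $O(\Lambda^4/M)$, and it does not increase norms. So \eqref{eq:within} and
\eqref{eq:power} persist within each run, up to an error $O(\Lambda^4/M)$. In addition,
\begin{equation}\label{eq:restart}
 \ip{G_{l+1,0}}{v_{l,K}}_*=-2\beta w\,a(e)\psi(H)+O(\Lambda^4/M).
\end{equation}

For two different runs it suffices, by shift invariance, to consider the force $G_{0,j}$ and
the point $X_{l,i}$ with $1\le l\le M-1$. Write $G=G_j^{[0]}$ and $X_{l,i}-X_{0,j}=\Pi Y$,
where
\[
 Y=(y_+-y_j)^{[0]}+u^{[1]}+\dots+u^{[l-1]}+(y_i-y_0)^{[l]} .
\]
Every $u^{[l']}$ has inner product $|\Omega|_*^2/M$ with $\Omega$. Therefore
$\ip{Y}{\Omega}_*/|\Omega|_*^2=l/M+O(\Lambda^2/M)$, and
\begin{equation}\label{eq:convex}
 \ip{G_{0,j}}{X_{l,i}-X_{0,j}}_*
 =\Big(1-\frac lM\Big)\ip{G}{Y}_*+\frac lM\ip{G}{Y-\Omega}_*+O(\Lambda^4/M).
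\end{equation}
By the definition of the inner product,
\[
 \ip{G}{Y}_*=\begin{cases}J_j^+(a_i),&l=1,\\ J_j^+(a_+),&2\le l\le M-2,\end{cases}\qquad
 \ip{G}{Y-\Omega}_*=\begin{cases}J_j^-(b_0),&2\le l\le M-2,\\ J_j^-(b_i),&l=M-1.\end{cases}
\]
The two terms not listed are $O(\Lambda^2)$ and have weight $1/M$ in \eqref{eq:convex}. Thus,
up to $O(\Lambda^4/M)$, the right side of \eqref{eq:convex} is a convex combination of the
quantities $J$ in \eqref{eq:between}. Note also that
$|G_{l,i}-G_{0,j}|_*^2\le2(|G_i|^2+|G_j|^2)$.

We take $M$ to be a sufficiently large fixed power of $N$. We identify the span of all the
vectors above with Euclidean $\R^d$, where $d\le M(K+1)$. For all $(l,i)\ne(l',j)$ with
$0\le i,j<K$, we have then shown that
\begin{equation}\label{eq:all}
 \phi_i-\phi_j+G_{l',j}\cdot(X_{l,i}-X_{l',j})\ge\lambda N|G_{l,i}-G_{l',j}|^2+\tfrac12N^{-120}.
\end{equation}
Moreover,
\begin{equation}\label{eq:signs}
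 G_{l,k}\cdot v_{l,k}\ge\tfrac12N^{-120}\quad(0<k<K),\qquad
 G_{l+1,0}\cdot v_{l,K}\le-\tfrac12N^{-120}.
\end{equation}
The norms of all points, velocities and forces are bounded by a fixed power of $N$.

\medskip\noindent\textbf{Step 5: steering and interpolation.}
On a ramp, velocity and force are nonnegative multiples of one vector. The steering then acts
as the identity, and we set $F_{l,k}=G_{l,k}$.

For a helix index, either formula in \eqref{eq:update} maps $(v_{l,k},F)$ to $v_{l,k}+F+r(F)$.
Here $r$ is continuous for $F\ne0$, and $|r(F)|\le2\alpha_k(|v_{l,k}|+|F|)$. By
\eqref{eq:signs}, $|G_{l,k}|$ is bounded below by a fixed negative power of $N$, whereas
$\alpha_k\le Cf_\alpha^N$. Hence $F\mapsto G_{l,k}-r(F)$ maps the ball
$|F-G_{l,k}|\le|G_{l,k}|/2$ into itself. Let $F_{l,k}$ be a fixed point, which exists by
Brouwer's theorem. With this force, \eqref{eq:update} maps $v_{l,k}$ exactly to $v_{l,k+1}$.
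Since $F_{l,k}-G_{l,k}$ is exponentially small in $N$, \eqref{eq:all} and \eqref{eq:signs}
hold for the forces $F_{l,k}$, with $\frac14$ in place of $\frac12$. Adding the two
inequalities \eqref{eq:all} for a pair of indices shows that the points $X_{l,k}$,
$0\le k<K$, are distinct.

Let $\mu=N^{-q}$, where $q$ is a sufficiently large fixed number. In view of the margin in
\eqref{eq:all}, the triples
\[
 \big(X_{l,k},\ -F_{l,k}-2\mu X_{l,k},\ \phi_k-\mu|X_{l,k}|^2\big)\qquad(0\le l<M,\ 0\le k<K)
\]
satisfy the hypothesis of Lemma~\ref{lem:interp} with $\ell=1/(2\lambda N)$. Let $E_0$ be the
resulting function. A mollification of $E_0+\mu|x|^2$ has its Hessian between $2\mu I$ and
$(\ell+2\mu)I$, and its gradient at $X_{l,k}$ is arbitrarily close to $-F_{l,k}$. We remove
these finitely many gradient errors by adding affine functions multiplied by fixed cutoff
functions with disjoint supports. The correction is arbitrarily small in $C^2$. We obtain
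$E\in C^\infty(\R^d)$ with
\[
 \mu I\le\nabla^2E\le LI,\qquad L=1/(\lambda N),\qquad -\nabla E(X_{l,k})=F_{l,k}.
\]

Suppose that the algorithm restarts at $X_{l,0}$, with preceding time step $1$. By
\eqref{eq:signs}, it visits $X_{l,1},\dots,X_{l,K-1}$ without restarting, and it arrives at
$X_{l,K}$ with velocity $v_{l,K}$ and time step $1$. By convexity, \eqref{eq:close} and
\eqref{eq:signs},
\[
 -\nabla E(X_{l,K})\cdot v_{l,K}\le-\nabla E(X_{l+1,0})\cdot v_{l,K}<0 .
\]
So it restarts, and by \eqref{eq:close} the next run begins at $X_{l+1,0}$. The orbit of
$x_0=X_{0,0}$ is therefore periodic, and no force on it vanishes.

Finally, we choose the smallest $N\ge1/(\lambda\varepsilon)$ that is large enough for the
preceding steps. Then $L\le\varepsilon$ and $N\le C/\varepsilon$, and both $d$ and $L/\mu$ are
bounded by fixed powers of $N$.
\end{proof}

\begin{remark}
Implementations often cap the displacement per iteration. This does not rescue the
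algorithms. Replacing $E(x)$ by $\sigma^2E(x/\sigma)$ scales the orbit by $\sigma$ and leaves
the Hessian bounds unchanged, so any given cap is inactive for small $\sigma$.
\end{remark}

\section{Discussion}\label{sec:disc}

Let $\varepsilon_*(\kappa)$ be the supremum of all $\varepsilon$ such that
$L\tm^2\le\varepsilon$ guarantees convergence on every smooth energy with
$(L/\kappa)I\le\nabla^2E\le LI$, in every dimension. For large $\kappa$,
Theorems~\ref{thm:suff} and~\ref{thm:cycle} give
\[
 \tfrac12\kappa^{-1/2}\le\varepsilon_*(\kappa)\le C\kappa^{-1/p}.
\]
Thus the safe time step of FIRE, unlike that of gradient descent, depends on the softest mode
as well as on the stiffest one. Theorem~\ref{thm:suff} also shows that anharmonicity is
responsible for this, since $L\tm^2<1/2$ suffices for strongly convex quadratic energies of
any condition number.

We have not determined the exact exponent of $\kappa$. Our examples have a dimension that
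grows as $\varepsilon\to0$, and we do not claim that their periodic orbits are attracting or
that they occur for a particular interatomic potential. Integrators other than the
semi-implicit Euler scheme are not covered.

To sum up, the sign of the power does not control the kinetic energy of the discrete dynamics,
and no time step restriction based on $L$ alone compensates for this. The relaxation
\eqref{eq:relax} supplies the missing control, and it leaves the algorithm unchanged on
quadratic energies when $L\tm^2\le1/4$.

\end{document}
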